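\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}
\title[Free actions of solvable groups on handlebodies]{Free actions of solvable groups on handlebodies of minimal genus}
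\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the free actions of a finite solvable group on handlebodies of minimal genus, orientable or not, whenever the number of generators of the group is large compared with the nilpotency class of its Sylow subgroups and the rank of its chief factors. An action is determined by its orientation behavior and a Whitehead torsion. Equivalently, torsion is a complete invariant of Nielsen equivalence for these groups. We count the actions explicitly when the Sylow subgroups are elementary abelian, and for all large direct powers of any finite solvable group.
\end{abstract}

\maketitle

A finite group $G$ acts freely on a $3$-dimensional handlebody of genus $1+|G|(n-1)$ as soon as $n$ is at least $\mu(G)$, the least number of generators of $G$. McCullough and Wanderley \cite{MW}, and Costa and McCullough \cite{CM}, reduced the classification of these actions to the study of generating $n$-vectors up to Nielsen equivalence. For solvable groups, a theorem of Dunwoody \cite{D} then settles the case $n>\mu(G)$. What remains is the minimal genus, where there can be arbitrarily many actions \cite{D0}. These are classified for abelian groups in \cite{MW} and \cite{CM}, and the latter paper poses the general problem for the nonorientable handlebody of minimal genus.

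In this paper, we solve the minimal genus problem for solvable groups in a stable range. Suppose that the Sylow subgroups of $G$ have class at most $c$, that its chief factors have rank at most $r$, and that
\[
n\geq 3(c+1)r+3\ .
\]
Our main result, theorem~\ref{thm:main}, says that two generating $n$-vectors of $G$ are Nielsen equivalent if and only if they have the same torsion. The range does not depend on the order of $G$ or on the primes dividing it. For supersolvable groups it is $n\geq 3c+6$, and it includes the minimal genus for all but finitely many finite groups in the variety generated by any finite solvable group. The torsion is defined in section~\ref{sec:torsion}, and the automorphisms needed for the proof are constructed in sections~\ref{sec:derivations} and~\ref{sec:tame}. Actions on orientable handlebodies are classified in section~\ref{sec:orientable}. In section~\ref{sec:nonorientable} we show that the actions on the nonorientable handlebody, if there are any, correspond bijectively to the orientation-preserving ones. In section~\ref{sec:powers} we show that a large direct power of a solvable group has exactly as many minimal genus actions as its abelianization.

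Determinants of Fox Jacobians were developed as Nielsen invariants by Lustig and Moriah \cite{LM}, and our torsion is a profinite form of theirs. Guyot \cite{Guyot} proved that such a determinant is a complete invariant for generating pairs of certain abelian-by-cyclic groups. For free nilpotent groups, its leading term is the trace obstruction of \cite{BGLM}, which Satoh \cite{Satoh} and Darn\'e \cite{Darne} showed to be the only obstruction in a stable range. The nilpotent case of our theorem is essentially their result, and proposition~\ref{prop:div} is an equivariant version of it. The construction of elementary matrices on a relation module in lemma~\ref{lem:linear} follows an idea of Grunewald and Lubotzky \cite{GL}. They assume that some basis element maps trivially to the finite group, which never happens for a minimal generating vector.

We do not claim that our range is optimal, and we prove nothing about nonsolvable groups. In particular, we do not settle the conjecture, recalled in \cite{CM}, that Dunwoody's theorem holds for all finite groups.

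\section{Definitions and notation}
\label{sec:definitions}

All actions on handlebodies are free. Two $G$-actions are \emph{equivalent} if they are conjugate by a homeomorphism, and \emph{weakly equivalent} if this holds after composing one of them with an automorphism of $G$.

Let $F$ be the free group on $x_1,\ldots,x_n$, and $\Fh$ its profinite completion. Subgroups of profinite groups are understood to be closed, and maps to be continuous. A \emph{generating $n$-vector} of $G$ is an epimorphism $\rho\colon F\to G$, or equivalently $\Fh\to G$. The $\Aut(F)$-orbits of these are the \emph{Nielsen classes}, and they form a set $\cE_n(G)$.

By \cite[theorem~4.1 and proposition~5.1]{CM}, the equivalence classes of $G$-actions on handlebodies of genus $1+|G|(n-1)$ correspond to the $\Aut(F)$-orbits of pairs $(\rho,\omega)$, where $\rho$ is a generating $n$-vector and $\omega\in\Hom(F,C_2)$. The weak equivalence classes correspond to the $\Aut(F)\times\Aut(G)$-orbits. The handlebody is orientable exactly when $\omega$ factors through $\rho$.

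For $c,r\geq1$, a \emph{$(c,r)$-group} is a finite solvable group whose Sylow subgroups have class at most $c$ and whose chief factors have dimension at most $r$ over their prime fields. This property passes to subgroups, quotients and direct products. Throughout the paper, $G$ is a $(c,r)$-group with $\mu(G)\leq n$, and
\begin{equation}\label{eq:range}
n\geq k+3,\qquad\text{where } k=3(c+1)r\ .
\end{equation}

We write $P=P_1\supseteq P_2\supseteq\cdots$ for the lower central series of a group $P$, and $O^p(X)$ for the kernel of the largest pro-$p$ quotient of $X$. Brackets are nested to the right: $[u_1,\ldots,u_j]=[u_1,[u_2,\ldots,u_j]]$. We will use the following known results.

\begin{enumerate}
\item[(A)] If $X$ is finite and solvable and $n>\mu(X)$, then $\cE_n(X)$ has one element \cite{D}.
\item[(B)] A finite completely reducible linear group of degree $d$ can be generated by $\lfloor 3d/2\rfloor$ elements \cite{KR}.
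\item[(C)] Over a semilocal ring $\Omega$, finitely generated stably free modules are free. For $m\geq3$, the elementary group $\EL_m(\Omega)$ is perfect, it is the kernel of $\GL_m(\Omega)\to K_1(\Omega)$, and $\GL_m(\Omega)=\EL_m(\Omega)\GL_1(\Omega)$ \cite{Bass}. Thus $\EL_m(\Omega)$ carries any basis to any other, up to rescaling one vector of our choice.
\item[(D)] If a profinite group has a free pro-$p$ Sylow $p$-subgroup, then homomorphisms from it lift through epimorphisms with pro-$p$ kernel \cite[I.3.3--3.4]{Serre}.
\item[(E)] If $\Delta$ is the quotient of the free profinite group on $y_1,\ldots,y_s$ by $S$, then the Fox derivatives identify the pro-$p$ abelianization of $S$ with the kernel of the map $\Z_p[[\Delta]]^s\to\Z_p[[\Delta]]$ sending $(a_i)$ to $\sum a_i(y_i-1)$. The image of this map is the augmentation ideal \cite[\S5.6]{NSW}.
\end{enumerate}

\section{Torsion}
\label{sec:torsion}

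Let $\bA$ be the profinite group $\Aut(\Fh)$, and $\bT$ the closure of $\Aut(F)$ in it. We call the elements of $\bT$ \emph{tame}. The Nielsen class of $\rho$ is $\rho\bT$, while by Gasch\"utz's lemma \cite{Gas}, $\rho\bA$ is the set of all generating $n$-vectors of~$G$.

Let $\bK$ be the inverse limit of the groups $K_1(\Lambda)$ over the finite quotients $\Lambda$ of $\widehat{\Z}[[\Fh]]$. For $\alpha\in\bA$, let $\det\alpha\in\bK$ be the class of the Jacobian matrix $(\partial\alpha(x_i)/\partial x_j)$. The chain rule gives
\[
\det(\alpha\beta)=\det\alpha\cdot\alpha(\det\beta)\ ,
\]
so $\bS=\{\alpha\mid\det\alpha=1\}$ is a subgroup. Suppose that $\theta\colon\Fh\to\Lambda^\times$ is a homomorphism with $\theta\alpha=\theta$. The crossed homomorphisms form a free right $\Lambda$-module $Z^1(\Fh,\Lambda)\cong\Lambda^n$, and the image of the Jacobian under $\theta$ is the matrix of the map $\alpha^*\delta=\delta\alpha$ on this module.

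Write $\pm\Fh$ for the subgroup of $\bK$ generated by $-1$ and $\Fh$, and $\bT_0$ for the group of elements of $\bT\cap\bS$ that act trivially on $\Fh^{\ab}$.

\begin{lemma}\label{lem:units}
Let $y_1,\ldots,y_n$ be any basis of $F$.
\begin{enumerate}
\item $\det\bT=\pm\Fh$. Each element of $\pm\Fh$ is the determinant of a product of maps $y_n\mapsto y_n^{-1}$, $y_n\mapsto wy_nw^{-1}$ with $w$ not involving $y_n$, and $y_1\mapsto y_n^ay_1y_n^{-a}$ with $a\in\widehat{\Z}$.
\item $\bT_0$ contains the conjugations by elements of $[\Fh,\Fh]$. It contains $y_i\mapsto wy_i$ whenever $w$ lies in the commutator subgroup of the group generated by the $y_l$ with $l\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps listed are limits of automorphisms of $F$. Nielsen moves have determinants in $\pm\Fh$, hence so do all tame automorphisms. If $\phi,\gamma\in\bT$ and $\gamma$ acts trivially on $\Fh^{\ab}$, the chain rule gives $\det(\phi\gamma\phi^{-1})=\phi(\det\gamma)$. Now $x_i\mapsto wx_iw^{-1}$ and $x_i\mapsto wx_i$ have determinant $w$ when $w$ does not involve $x_i$, and an inversion supplies the sign. This proves (1) and the second part of (2). For the first part, $\det$ is a homomorphism on the inner automorphisms.
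\end{proof}

The group $\bA$ acts on $\bK/{\pm\Fh}$ by $\beta*\kappa=\det\beta\cdot\beta(\kappa)$, preserving the image of $\det$. Fix a generating $n$-vector $\rho$, and let $\cW(\rho)$ be the set of orbits of the stabilizer $\{\beta\mid\rho\beta=\rho\}$ on this image. The \emph{torsion} $\tau(\rho\alpha)$ is the orbit of $\det\alpha$. By the chain rule and lemma~\ref{lem:units}, it is a well-defined surjection
\[
\tau\colon\cE_n(G)\to\cW(\rho)\ .
\]
Two vectors $\rho_1$ and $\rho_2$ have the same torsion exactly when $\rho_2=\rho_1\alpha$ for some $\alpha$ with $\det\alpha\in\pm\Fh$. By lemma~\ref{lem:units}(1), this says that $\rho_2\in\rho_1\bS\bT$.

\section{Derivations and their divergence}
\label{sec:derivations}

Fix a prime $p$ and a finite group $H$. For a finitely generated projective $\Z_pH$-module $X$, let $\cT(X)$ be the skew group ring of $H$ over the tensor algebra of $X$, graded by tensor degree. For a central idempotent $f$ of $\Z_pH$, let $\Lambda(X,f)$ be the quotient of $\cT(X)$ by the ideal generated by $1-f$. This ring $\Lambda$ is the tensor algebra of the bimodule $\Lambda_1$ over $\Lambda_0=f\Z_pH$. Write $|\Lambda|$ for its quotient by the additive span of the commutators $ab-ba$.

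\begin{lemma}\label{lem:trace}
Let $\Lambda=\Lambda(X,f)$, $j\geq1$, and $\overline\Lambda=\Lambda/\Lambda_{>j}$.
\begin{enumerate}
\item If $e$ is a central idempotent of $\Lambda_0$, then an element of $e\Lambda_je$ that vanishes in $|\Lambda|$ is a sum of commutators in $e\Lambda e$.
\item Let $Z$ be a finitely generated projective right $\overline\Lambda$-module, and $\nu$ an endomorphism with image in $Z\Lambda_j$. If for every $s$ the class of $1+\nu$ in $K_1(\overline\Lambda/p^s)$ comes from $K_1(\Lambda_0/p^s)$, then $\tr\nu=0$ in $|\Lambda|_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Lambda_j/[\Lambda_0,\Lambda_j]$ is the cyclic tensor product of $j$ copies of $\Lambda_1$, and $|\Lambda|_j$ is its group of coinvariants under rotation. Inserting $e$ or $1-e$ at each of the $j$ junctions decomposes it into summands that are permuted by rotation. The image of $e\Lambda_je$ consists of the summands with $e$ at the initial junction. The relations among these in $|\Lambda|_j$ are therefore generated by rotations from one junction marked $e$ to another, and these are commutators in $e\Lambda e$. This proves (1).

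Since $X$ is projective, $\Lambda_1$ is a summand of a free bimodule $(\Lambda_0\otimes\Lambda_0)^d$. So $|\Lambda|_j$ is a summand of the rotation coinvariants of $(\Lambda_0^d)^{\otimes j}$. Rotation permutes a $\Z_p$-basis of this module, so $|\Lambda|_j$ is free over $\Z_p$. For (2) we may take $Z$ to be free, by adding a complement. Let $a\mapsto a'$ be the derivation that multiplies $\Lambda_i$ by $i$. Then $B\mapsto\tr(B^{-1}B')$ is a homomorphism from $K_1(\overline\Lambda/p^s)$ to $|\overline\Lambda|/p^s$. It kills $K_1(\Lambda_0/p^s)$ and sends $1+\nu$ to $j\tr\nu$. Hence $j\tr\nu=0$, and so $\tr\nu=0$.
\end{proof}

Now let $e=ef$ be a central idempotent of $\Z_pH$. Put $\Omega'=e\Z_pH$ and $M'=\Omega'\otimes U$, where $U$ is free abelian on \emph{letters} $z_1,\ldots,z_m$ and $m\geq2c+2$. Elements of $U^*$, such as the dual basis $z_i^*$, are regarded as maps $M'\to\Omega'$. The free Lie algebra on $M'$ lies in the tensor algebra, and is a $\cT(M')$-module with $v\cdot w=[v,w]$ for $v\in M'$. For an $H$-map $\xi\colon M'\to\Z_pH$, define
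\[
\partial_\xi(v_1\cdots v_{j+1})=v_1\cdots v_j\,\xi(v_{j+1})\in\cT(M')\ .
\]
If $w$ is a Lie element, $\xi\otimes w$ denotes the map $v\mapsto\xi(v)\cdot w$. The \emph{divergence} of $\sum\xi_i\otimes w_i$, for $\xi_i\in U^*$, is $\sum\partial_{\xi_i}w_i$. A Lie monomial containing a letter $z$ just once has the form $a\cdot z$, where $a$ does not involve $z$, and for any such~$a$
\begin{equation}\label{eq:div}
\partial_{z^*}(a\cdot z)=ae\ .
\end{equation}

We will also use \emph{polarization}: if a free abelian group has rank at least $2j$, then its $j^{th}$ tensor power is spanned by the tensors $v_1\otimes\cdots\otimes v_j$ for which $v_1,\ldots,v_j$ is part of a basis. To see this, write each factor $z$ of a tensor of basis elements as $(z+z')-z'$, using a different unused basis element $z'$ each time.

Let $P'$ be a pro-$p$ group of class at most $c$ with an $H$-action and with abelianization $M'$. Assume that $f$ acts as the identity on its graded Lie algebra $L'$, so that $L'$ is a $\Lambda(M',f)$-module. Let $\Gamma'$ be a closed group of $H$-equivariant automorphisms of $P'$. An element $\gamma$ that is trivial modulo $P'_{j+1}$, where $j\geq1$, defines a derivation of $L'$ of degree $j$ by $u\mapsto\gamma(u)u^{-1}$. These derivations form a submodule $\ft_j$ of $\Hom_H(M',L'_{j+1})$. As usual for Johnson homomorphisms, $\ft_j$ is normalized by $\Gamma'$, and $[\ft_i,\ft_j]\subseteq\ft_{i+j}$.

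We call $\Gamma'$ \emph{ample} if its image in $\GL(M')$ contains $\EL_m(\Omega')$, and
\[
z_m^*\otimes[u_1,\ldots,u_{j+1}]\in\ft_j\qquad\text{for all $1\leq j<c$ and $u_a\in\Omega'z_a$.}
\]
By (C), this does not depend on which basis of $M'$ is used as the letters.

\begin{proposition}\label{prop:div}
Suppose that $\Gamma'$ is ample and $1\leq j<c$. Let $D=\sum z_i^*\otimes w_i$, where the $w_i$ are Lie elements of degree $j+1$. If the divergence of $D$ vanishes in $|\Lambda(M',f)|$, then $D$ represents an element of $\ft_j$.
\end{proposition}

\begin{proof}
Put $\Lambda=\Lambda(M',f)$. By polarization in $\ker\xi$,
\begin{equation}\label{eq:elementary}
\xi\otimes[h_1v_1,\ldots,h_{j+1}v_{j+1}]\in\ft_j
\end{equation}
whenever $h_a\in\Z_pH$, $v_a\in U$, and $\xi\in U^*$ kills every $v_a$.

Given a monomial $a=h_0v_1h_1\cdots v_jh_j$ with $v_i\in U$, choose $\xi\in U^*$ killing the $v_i$, and $z\in U$ with $\xi(z)=1$. Let $s(a)$ be the class of $\xi\otimes a\cdot z$ modulo $\ft_j$. By \eqref{eq:elementary}, it is unchanged if only one of $\xi$ and $z$ is altered. Any two choices are joined by such alterations. Indeed, on the torsionfree quotient $\Z^d$ of $U$ by the $v_i$, the group $\SL_d(\Z)$ is transitive on the pairs $(\xi,z)$, and is generated by the stabilizers of $\xi$ and of $z$. So $s(a)$ is well defined. It is additive in each $v_i$, since one choice can serve for $j+1$ vectors. Thus we have an additive map $s$ on $\Lambda_j$, with $s(a)=s(eae)$.

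This map kills the commutators in $e\Lambda e$. For if $a,b\in e\Lambda e$ are monomials in the letters, of positive degrees adding to $j$, and $z$ and $z'$ are two unused letters, then
\[
[\,z^*\otimes a\cdot z',\ z'^*\otimes b\cdot z\,]=z'^*\otimes ba\cdot z'-z^*\otimes ab\cdot z
\]
lies in $\ft_j$, so $s(ab)=s(ba)$. It remains to show that $s(hbh^{-1})=s(b)$ for $h\in H$ and a monomial $b\in e\Lambda_je$. Choose unused letters $z$ and $z'$, and conjugate $z^*\otimes hb\cdot z'\in\ft_j$ by the elementary matrix $z'\mapsto z'+h^{-1}z$. The result is
\[
z^*\otimes hbh^{-1}\cdot z\;-\;z'^*\otimes b\cdot z'\;+\;z^*\otimes hb\cdot z'\;-\;z'^*\otimes bh^{-1}\cdot z\ ,
\]
and the last two terms lie in $\ft_j$ by \eqref{eq:elementary}.

Finally, $\xi\otimes w$ always represents $s(\partial_\xi w)$. By polarization it suffices to check this for $w=[h_1v_1,\ldots,h_{j+1}v_{j+1}]$, where the $v_a$ are part of a basis of $U$ and $\xi$ belongs to the dual basis. Then it follows from \eqref{eq:elementary} if $\xi$ kills all the $v_a$, and from \eqref{eq:div} otherwise. So $D$ represents $s(a)$, where $a=ae$ is its divergence. Since $eae=a=0$ in $|\Lambda|$, lemma~\ref{lem:trace}(1) gives $s(a)=0$.
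\end{proof}

\section{Tame automorphisms}
\label{sec:tame}

In this section $G$ is not nilpotent, and $\rho$ is a generating $n$-vector. We will write $G=NH$, where $N$ is a normal $p$-subgroup and $H$ is a proper subgroup, and construct an ample group of tame automorphisms.

For a finite group $X$, let $X^{(0)}=X$, and let $X^{(i+1)}$ be the smallest normal subgroup of $X^{(i)}$ with nilpotent quotient. Choose $h\geq0$ with $G^{(h+1)}\neq1=G^{(h+2)}$. Let $N$ be a nontrivial Sylow $p$-subgroup of $G^{(h+1)}$, and put $Q=G/N$. The subgroup $\kappa(X)=O^p(X^{(h)})$ respects inclusions and commutes with epimorphisms. The group $K=\kappa(Q)$ is normal in $Q$ and has order prime to $p$. Its preimage in $G$ is $\kappa(G)$, which has no nontrivial $p$-quotient.

Let $R$ be the kernel of $\Fh\to Q$ and $X$ the preimage of $K$ in $\Fh$. Put
\[
S=R\cap O^p(X),\qquad \Delta=\Fh/S,\qquad E=\Fh/O^p(R),\qquad P=S/O^p(R)\ .
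\]
Then $P$ is the largest pro-$p$ quotient of $S$, $\Delta=E/P$, and $\rho$ factors through $E$, with $\rho(P)=N$. We identify $K$ with the normal subgroup $O^p(X)/S$ of $\Delta$, so that $X/S=K\times R/S$. Since $O^p(X)$ has no nontrivial $p$-quotient, $K$ fixes no nonzero element of $P^{\ab}$. The Sylow $p$-subgroups of $E$ and $\Delta$ are isomorphic to the largest pro-$p$ quotients of open subgroups of $\Fh$, so (D) applies to both groups.

Let $H$ be a minimal subgroup with $NH=G$. Then $H\cap N$ lies in the Frattini subgroup of $H$. By (D), $\Delta\to Q$ lifts to a map $\eta\colon\Delta\to H$, which is onto by minimality. We also write $\eta$ for the resulting generating $n$-vector of $H$. We have $H\neq G$, since otherwise $\eta(K)$ would be normal in $G$ and $\kappa(G)$ would be $N\times\eta(K)$. The map from $E$ to the fiber product $G\times_Q\Delta$ is onto and has pro-$p$ kernel, so (D) gives a section
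\[
\sigma\colon\Delta\to E\qquad\text{with}\qquad\rho\sigma=\eta\ .
\]

A \emph{type} is the sum of a $Q$-orbit of primitive central idempotents of $\Z_pK$. Types are central in $\Z_p[[\Delta]]$ and in $\Z_pH$. Let $e_0$ be the type of the trivial module. The chief factors of $G$ in $N$ are simple $Q$-modules. For a set $\cV$ of them, let $Q_\cV$ be the image of $Q$ acting on their direct sum. We say that a type $t$ \emph{belongs to} $\cV$ if the kernel of $K\to Q_\cV$ acts trivially on $t\Z_pK$. We need three idempotents:
\begin{itemize}
\item[] $\epsilon$ is the sum of $e_0$ and the other types that occur in chief factors in $N$,
\item[] $e$ is the sum of the types $t\neq e_0$ that belong to some $\cV$ with $|\cV|\leq2$,
\item[] $f=e+e_0$.
\end{itemize}
Then $\epsilon f=\epsilon$. The reason for allowing $|\cV|=2$ is that if $\epsilon$ acts as the identity on both sides of a $K$-bimodule, then $f$ acts as the identity for the conjugation action.

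Let $\overline P$ be the largest $E$-equivariant quotient of $P$ that has class at most $c$, and on whose chief factors $f$ acts as the identity. Let $\overline E=\overline P\rtimes\sigma(\Delta)$ be the corresponding quotient of $E$. The map $\rho$ factors through $\overline E$, and every element of $\bA$ that induces the identity on $Q$ acts on $\overline E$. Put
\[
L_j=\overline P_j/\overline P_{j+1},\qquad M=L_1=eP^{\ab},\qquad\Omega=e\Z_p[[\Delta]]\ .
\]
The ring $\Omega$ is semilocal, since $\Delta$ is virtually pro-$p$. By (E), each basis $y_1,\ldots,y_n$ of $F$ identifies $M$ with the kernel of an epimorphism $\Omega^n\to\Omega$, with coordinates $\lambda_i=\partial/\partial y_i$. By (C), $M$ is free of rank $m=n-1$. We write $[w]$ for the class in $M$ of $w\in S$, and $T_{\xi,v}$ for the transvection $u\mapsto u+\xi(u)v$, where $\xi(v)=0$.

Let $\Gamma$ be the compact group of automorphisms of $\overline E$ induced by the elements of $\bT_0$ that induce the identity on $\Delta$. If $w\in S$ is as in lemma~\ref{lem:units}(2), then $y_i\mapsto wy_i$ gives an element of $\Gamma$ that acts on $M$ as $T_{\lambda_i,[w]}$. The next lemma supplies enough such $w$, for a few types at a time.

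\begin{lemma}\label{lem:basis}
Let $t$ be a sum of at most $c+1$ of the types in $e$. There is a basis $y_1,\ldots,y_n$ of $F$ with the following property. Let $I\subseteq\{1,\ldots,n\}$ omit at most one of $1,\ldots,k+1$. Let $A_I\subseteq\Fh$ be generated by the $y_i$ with $i\in I$, and let $\Omega_I$ be the image of $\Z_p[[A_I]]$ in $t\Omega$. Then the map $(\Omega_I)^I\to\Omega_I$ sending $(a_i)$ to $\sum a_i(y_i-1)$ is onto, and each element of its kernel $M_I\subseteq tM$ equals $t[w]$ for some $w\in S\cap[A_I,A_I]$.
\end{lemma}

\begin{proof}
The types in $t$ all belong to one set $\cV$ with $|\cV|\leq2(c+1)$. By (B), $Q_\cV$ has generators $q_1,\ldots,q_k$. By (A), some basis of $F$ maps to
\[
(q_1,\ldots,q_k,\ q_1\cdots q_k,\ 1,\ldots,1)\ .
\]
Then $A_I$ maps onto $Q_\cV$. Let $\Delta_I$ and $Q_I$ be its images in $\Delta$ and $Q$. The subgroup $\kappa(Q_I)$ of $K$ maps onto $\kappa(Q_\cV)$, which is the image of $K$. Taking prime-to-$p$ parts of lifts in $K\times R/S$ shows that $\kappa(Q_I)\subseteq K\cap\Delta_I$. So the averaging idempotent $\pi$ of $K\cap\Delta_I$ satisfies $t\pi=te_0=0$.

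Apply (E) to $A_I\to\Delta_I$, and multiply by the central idempotent $1-\pi$. This gives a split short exact sequence, which remains exact after base change to the quotient ring $\Omega_I$. So our map is onto, and every element of $M_I$ comes from an element $(1-\pi)u$ of the pro-$p$ abelianization of $S\cap A_I$. This is a sum of elements $(1-g)u'$ with $g\in K\cap\Delta_I$, so it is represented by a product of commutators in $A_I$.
\end{proof}

\begin{lemma}\label{lem:linear}
The image of $\Gamma$ in $\GL(M)$ contains $\EL_m(\Omega)$.
\end{lemma}

\begin{proof}
It suffices to show that the image in $\GL(tM)$ contains $\EL_m(t\Omega)$ whenever $t$ is a sum of at most two types. For then, given distinct types $t_1$ and $t_2$, the kernel of the action on $t_2M$ induces at least $\EL_m(t_1\Omega)$ on $t_1M$. This group is perfect, so by taking commutators, the same is true of the intersection of these kernels over all $t_2\neq t_1$.

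So we work in $tM$, with the basis of lemma~\ref{lem:basis}, and call a transvection \emph{available} if it comes from $\Gamma$. Write $\hat\imath$ for the complement of $\{i\}$. Then $T_{\lambda_i,v}$ is available for all $v\in M_{\hat\imath}$. Let $J=\{1,\ldots,k\}$. For $i>k$ there is a $v_i\in M_{J\cup\{i\}}$ with $\lambda_i(v_i)=1$, and
\[
tM=M_0\oplus\bigoplus_{i>k}t\Omega v_i\ ,
\]
where $M_0$ is the free module generated by $M_J$.

For distinct $i,j>k$, consider the set of $a\in t\Omega$ for which $T_{\lambda_i,av_j}$ is available. It contains $\Omega_{\hat\imath}$, and in particular the identity. Conjugation by signed permutations of the $v_i$ then shows that it is independent of $i$ and $j$. As there are at least three indices greater than $k$, the commutator relations show that it is a closed subring. So it is all of $t\Omega$. Taking commutators with the $T_{\lambda_j,v}$ for $v\in M_J$, we find that every $T_{\lambda_i,v}$ with $i>k$ is available.

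Now let $l\leq k$. Applying lemma~\ref{lem:basis} to the complement of $\{l,n\}$ gives a $v\in M_{\hat l}$ with $\lambda_n(v)=1$. Conjugating $T_{\lambda_l,v}$ by $T_{\lambda_n,v_n-v}$ produces an available $T_{\xi,v_n}$ with $\xi=\lambda_l$ on $M_0$. Multiplying by transvections already found, we may assume that $\xi$ kills all the $v_i$. Commutators and permutations now give $T_{\xi,av_i}$ for all $a$ and all $i>k$. The $\lambda_l$ with $l\leq k$ generate the dual of $M_0$, so the available transvections generate $\EL_m(t\Omega)$.
\end{proof}

For $j\geq2$, let $\Gamma_j$ consist of the elements of $\Gamma$ that are trivial on $\overline E/\overline P_j$. Each $\gamma\in\Gamma_j$ defines a crossed homomorphism $\delta\colon\overline E\to L_j$ by $\delta(g)=\gamma(g)g^{-1}$. Its restriction to $\overline P$ is a $\Delta$-map $D\colon M\to L_j$. Since $e_0M=0$, the component $e_0\delta$ factors through $\Delta$. We call $(D,e_0\delta)$ the \emph{symbol} of $\gamma$. The symbols form a closed additive group, on which $\Gamma$ acts through its action on $M$ and $L_j$.

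\begin{lemma}\label{lem:symbols}
Let $2\leq j\leq c$.
\begin{enumerate}
\item If $z_1,\ldots,z_m$ is a basis of $M$ and $u_a\in\Omega z_a$, then the pair $(z_m^*\otimes[u_1,\ldots,u_j],0)$ is a symbol.
\item Every crossed homomorphism $\Delta\to e_0L_j$ is the second component of a symbol.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose types $t_0,\ldots,t_j$ in $e$, let $t$ be the sum of the distinct ones, and take the basis of lemma~\ref{lem:basis}. Fix any index $i$. By that lemma and (C), $tM$ has a basis $b_1,\ldots,b_m$ with $b_1,\ldots,b_{m-1}\in M_{\hat\imath}$ and $b_m^*=t\lambda_i$. Write $b_a=t[w_a]$ as in the lemma. The map $y_i\mapsto[w_1,\ldots,w_j]y_i$ has symbol
\[
\Sigma(w)=\bigl(\lambda_i\otimes w,\ (\partial/\partial y_i)\otimes e_0w\bigr)\ ,
\]
where $w\in L_j$ is the bracket of the classes $[w_a]$.

Let $u_a\in t\Omega b_{j+a}$ for $1\leq a\leq j$. The transvection $T_{b_a^*,u_a}$ of $M$ comes from $\Gamma$, by lemma~\ref{lem:linear}. It adds $u_a$ to $[w_a]$, and it fixes $\lambda_i$, the other $[w_b]$, and all the $u_b$. Applying the product of the operators $T_{b_a^*,u_a}-1$ shows that $\Sigma(u)$ is a symbol, where $u=[u_1,\ldots,u_j]$.

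Since $2j+1<m$, we may apply $1-T_{b_{2j+1}^*,b_m}$ to obtain the symbol $(b_{2j+1}^*\otimes u,0)$. By (C), the pairs $(tz_m^*\otimes u,0)$ are then symbols for all $u$ in the closed span of $[t_1\Omega z_1,\ldots,t_j\Omega z_j]$. This span is a $\Delta$-submodule, and $t_0z_m^*\otimes u=tz_m^*\otimes t_0u$. Summing over $t_0,\ldots,t_j$ proves (1).

In the second component of $\Sigma(u)$, the group $\Gamma$ moves only $u$. By polarization we can therefore replace $u$ there by any element of the closed span $L(t)$ of $[tM,\ldots,tM]$. As $i$ was arbitrary, every crossed homomorphism $\Fh\to e_0L(t)$ is a second component. The submodules $L(t)$ add up to $L_j$, and a crossed homomorphism on $\Fh$ can be prescribed freely on a basis. This proves~(2).
\end{proof}

\begin{corollary}\label{coro:sections}
Suppose that two sections $\sigma_1,\sigma_2\colon\Delta\to\overline E$ agree modulo $\overline P_j$, where $j\geq1$. Then $\sigma_2=\gamma\sigma_1$ for some $\gamma\in\Gamma$ that acts trivially on $M$, and that lies in $\Gamma_j$ if $j\geq2$.
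\end{corollary}

\begin{proof}
Modulo $\overline P_{j+1}$, the sections differ by a crossed homomorphism from $\Delta$ to $L_j=e_0L_j\oplus eL_j$. Its first part is zero if $j=1$, and otherwise can be removed by lemma~\ref{lem:symbols}(2). Since $K$ is normal of order prime to $p$ and has no fixed vectors in $eL_j$, we have $H^*(\Delta,eL_j)=0$. So the second part can be removed by conjugating by an element of $\overline P_j$. This conjugation lies in $\Gamma$, by lemma~\ref{lem:units}(2) and the inclusion $P\subseteq[E,E]$. Now repeat with $j+1$ in place of $j$.
\end{proof}

Let $P'$ be the largest quotient of $\overline P$ on which $\sigma(\ker\eta)$ acts trivially. The group $H$ acts on it, its abelianization $M'$ is free of rank $m$ over $\Omega'=e\Z_pH$, and $\rho$ induces an $H$-equivariant epimorphism $P'\to N$. The elements of $\Gamma$ with $\gamma\sigma=\sigma$ induce a closed group $\Gamma'$ of $H$-equivariant automorphisms of~$P'$.

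\begin{corollary}\label{coro:ample}
The group $\Gamma'$ is ample.
\end{corollary}

\begin{proof}
By corollary~\ref{coro:sections}, the elements given by lemma~\ref{lem:linear} can be made to fix $\sigma$ without changing their action on $M$. An element given by lemma~\ref{lem:symbols}(1) fixes $\sigma$ modulo $\overline P_{j+1}$ after composition with a conjugation by an element of $\overline P_j$. It can then be made to fix $\sigma$ by an element of $\Gamma_{j+1}$. Neither step changes its symbol.
\end{proof}

\section{The algebraic classification of generating vectors}
\label{sec:classification}

\begin{theorem}\label{thm:main}
Let $G$ be a $(c,r)$-group, let $n\geq3(c+1)r+3$, and let $\rho$ be a generating $n$-vector of $G$. Then $\rho\,\bS=\rho\,(\bT\cap\bS)$. Consequently, two generating $n$-vectors of $G$ are Nielsen equivalent if and only if they have the same torsion, and $\tau\colon\cE_n(G)\to\cW(\rho)$ is a bijection.
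\end{theorem}

When $G$ is not nilpotent, we keep the notation of section~\ref{sec:tame}. When $G$ is nilpotent and nontrivial, we write $G=N\times H$, where $N$ is any nontrivial Sylow $p$-subgroup, and let $\eta$ be the $H$-component of $\rho$. The theorem will follow by induction from the next statement.

\begin{proposition}\label{prop:step}
If $\alpha\in\bS$ and $\eta\alpha=\eta$, then $\rho\alpha\gamma=\rho$ for some $\gamma\in\bT\cap\bS$. If $G$ is not nilpotent, we can take $\gamma\in\bT_0$. If $G$ is nilpotent, we can take $\gamma$ to be trivial on the largest pro-$q$ quotient of $\Fh$ for every prime $q\neq p$.
\end{proposition}

\begin{proof}
We begin with a standard calculation. Let $\overline\Lambda$ be a graded ring truncated above degree $j$, and consider a homomorphism $(\delta,\theta)$ from a group into $\overline\Lambda\rtimes(1+\overline\Lambda_{>0})$. The target has a central series of length $j+1$, with terms $\overline\Lambda_{\geq i-1}\rtimes(1+\overline\Lambda_{\geq i})$. To leading order,
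\[
\delta([u,v])=(\theta(u)-1)\delta(v)-(\theta(v)-1)\delta(u)\ .
\]
Suppose that the degree one part of $\theta(u)$ is the class of $u$ in the abelianization, and let $\overline\delta$ be the degree zero part of $\delta$. If $d$ lies in the $(j+1)^{st}$ term of the lower central series and represents a Lie element $w$, it follows by induction that
\begin{equation}\label{eq:fox}
\theta(d)=1\qquad\text{and}\qquad\delta(d)=\partial_{\overline\delta}\,w\ .
\end{equation}

Suppose first that $G$ is nilpotent. We apply section~\ref{sec:derivations} with the trivial group acting and $m=n$. Let $P'$ be the largest pro-$p$ quotient of $\Fh$ of class $c$, with letters $z_i$ the classes of the $x_i$. Let $\Gamma'$ be induced by the $\gamma$ allowed in the statement. These include $x_i\mapsto x_iw$, where $w$ is the $p$-part of any element not involving $x_i$. So $\Gamma'$ is ample. Since $\alpha$ has determinant $1$ on $\Z_p^n$, we may assume that it is trivial modulo $P'_2$. Suppose that it is trivial modulo $P'_{j+1}$, where $j<c$, with derivation $\sum z_i^*\otimes w_i$. By \eqref{eq:fox}, the map $\theta(x_i)=1+z_i$ sends its Jacobian to $1+(\partial_{z_l^*}w_i)$, modulo degrees above $j$. So the divergence vanishes modulo commutators, by lemma~\ref{lem:trace}(2). By proposition~\ref{prop:div}, we can correct $\alpha$ to be trivial modulo $P'_{j+2}$. Eventually it is trivial on $P'$, and then $\rho\alpha=\rho$.

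From now on $G$ is not nilpotent. We will repeatedly replace $\alpha$ by $\alpha\gamma$, where $\gamma\in\bT_0$ induces the identity on $\Delta$. This preserves the hypotheses.

\smallskip\noindent\emph{Step 1: the section and the linear part.}
Since $\alpha$ is trivial on $Q$, it acts on $\overline E$, and induces an automorphism $\overline\alpha$ of $\Delta$ with $\eta\overline\alpha=\eta$. Applying corollary~\ref{coro:sections} to the sections $\sigma$ and $\alpha^{-1}\sigma\overline\alpha$, we may assume that
\begin{equation}\label{eq:adapted}
\alpha\sigma=\sigma\overline\alpha\qquad\text{in }\overline E\ .
\end{equation}
Then $\rho\alpha=\rho$ on $\sigma(\Delta)$, and $\alpha$ induces an $H$-equivariant automorphism of $P'$. All further corrections will fix $\sigma$, and so preserve \eqref{eq:adapted}.

Let $\Fh$ act on $\Omega'$ through $\eta$. Since $H^*(\Delta,\Omega')=0$, restriction to $S$ gives an exact sequence
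\[
0\to\Omega'\to Z^1(\Fh,\Omega')\to\Hom_H(M',\Omega')\to0\ ,
\]
and $\alpha^*$ fixes the coboundaries $\Omega'$. As $\det\alpha=1$, the matrix of $\alpha$ on $M'$ is trivial in $K_1(\Omega'/p^s)$ for every $s$. By (C), it lies in the closure of $\EL_m(\Omega')$. By corollary~\ref{coro:ample}, we may assume that $\alpha$ is trivial on $M'$.

\smallskip\noindent\emph{Step 2: discarding the generators whose types do not occur in $N$.}
Fix a basis $z_1,\ldots,z_m$ of $M$, and use its image in $M'$ as the letters. Let $W=\bigoplus(1-\epsilon)\Z_pKz_i$, a projective $\Z_pK$-submodule of $P^{\ab}$. Any $K$-map from $W$ to a $\Z_p[[\Delta]]$-module extends to a $\Delta$-map on $P^{\ab}$. By compactness, there is a minimal $\sigma(K)$-invariant subgroup $Y$ of $P$ whose image in $P^{\ab}$ is $W$. The map $Y^{\ab}\to W$ splits, so by minimality it is an isomorphism. Hence a $K$-equivariant homomorphism from $Y$ to a pro-$p$ group is trivial if the composition factors of that group have types in $\epsilon$. In particular, $\rho(Y)=1$.

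Let $\psi\colon P'\to P''$ be the quotient by the smallest $H$-invariant normal subgroup containing the image of $Y$. Then $(P'')^{\ab}=\epsilon M'$, and $P'\to N$ factors through $\psi$. So it suffices to achieve $\psi\alpha=\psi$. Assume inductively that $\psi\alpha\equiv\psi$ modulo $P''_{j+1}$, where $1\leq j<c$. Their difference is an $H$-map $M'\to P''_{j+1}/P''_{j+2}$. Represent it by $D=\sum z_i^*\otimes w_i$, where the $w_i$ are Lie elements in $\epsilon M'$.

\smallskip\noindent\emph{Step 3: a representation.}
Put $\Lambda=\Lambda(\epsilon M',\epsilon)$ and $\overline\Lambda=\Lambda/\Lambda_{>j}$. We construct $\theta\colon E\to\overline\Lambda{}^\times$ such that $\theta\sigma=\eta$, $\theta(Y)=1$, and $\theta(w)\equiv1+[w]$ modulo degree two for $w\in P$, where $[w]$ now denotes the class in $\epsilon M'$. Modulo degree two, these formulas define $\theta$. Given $\theta$ modulo degree $i\geq2$, lift it modulo degree $i+1$ by (D). On $\sigma(\Delta)$ the lift differs from $\eta$ by a crossed homomorphism $\Delta\to\Lambda_i$, which we pull back to $E$ and subtract. On $Y$ the lift is then a $K$-map $W\to\Lambda_i$. Extend this to $P^{\ab}$, regard the extension as a crossed homomorphism on $E$ vanishing on $\sigma(\Delta)$, and subtract it too.

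Let $\delta\in Z^1(\Fh,\overline\Lambda)$. The homomorphism $(\delta,\theta)$ carries $R$ into a pro-$p$ group, so it factors through $E$. It carries $P$ into $\overline\Lambda\rtimes(1+\overline\Lambda_{>0})$, which has class at most $j+1\leq c$. This group is filtered by the modules $\Lambda_i$, with $K$ acting by left multiplication or by conjugation, and $f$ acts as the identity on all of them. So $(\delta,\theta)$ factors through $\overline E$. If $\delta\sigma=0$, then $(\delta,\theta)$ kills $\sigma(\ker\eta)$, and it kills $Y$ by step 2. In that case its restriction to $P$ factors through $P''$. Taking $\delta=0$ and using \eqref{eq:adapted}, we see that $\theta\alpha=\theta$.

\smallskip\noindent\emph{Step 4: the divergence.}
By (D), the functor $Z^1(\Delta,-)$ is exact on finitely generated $\Lambda_0$-modules. Therefore $Z^1(\Delta,\Lambda_0)$ is projective, and
\[
Z^1(\Delta,\overline\Lambda)=Z^1(\Delta,\Lambda_0)\otimes_{\Lambda_0}\overline\Lambda\ .
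\]
Restriction along $\sigma$ maps $Z^1(\Fh,\overline\Lambda)$ to this module. Modulo $\overline\Lambda_{>0}$ it is onto, since $\sigma$ is a section. So we have a split exact sequence of projective modules
\[
0\to Z\to Z^1(\Fh,\overline\Lambda)\to Z^1(\Delta,\overline\Lambda)\to0\ ,
\]
in which $Z/Z\overline\Lambda_{>0}=\Hom_H(M',\Lambda_0)$. By \eqref{eq:adapted}, $\alpha^*$ preserves $Z$ and acts on the quotient as $\overline\alpha{}^*$, which is extended from $\Lambda_0$. Since $\det\alpha=1$, the class of $\alpha^*|_Z$ in $K_1(\overline\Lambda/p^s)$ comes from $K_1(\Lambda_0/p^s)$ for every $s$.

Choose $\delta_i\in Z$ lifting the maps $M'\to\Lambda_0$ given by the $z_i^*$. By step 3 and \eqref{eq:fox}, every $\delta\in Z$ satisfies
\[
\alpha^*\delta=\delta+\sum_i\delta_i\,\partial_{\overline\delta}\,w_i\ .
\]
The trace of $\alpha^*-1$ on $Z$ is thus $\sum\partial_{z_i^*}w_i$, the divergence of $D$. By lemma~\ref{lem:trace}(2), it vanishes in $|\Lambda|$.

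\smallskip\noindent\emph{Step 5: the correction.}
In $\cT(M')$, the divergence of $D$ is therefore congruent modulo commutators to an element of the ideal generated by $1-\epsilon$. After rotation, this is a sum of monomials $a$ in the letters with $a=a(1-\epsilon)$. For each of them, choose a letter $z$ not occurring in $a$, and subtract $z^*\otimes a\cdot z$ from $D$. This does not change the image of $D$ in $P''_{j+1}/P''_{j+2}$, since $\psi$ kills $(1-\epsilon)z$. By \eqref{eq:div} and the equation $(1-\epsilon)e=(1-\epsilon)f$, the new divergence vanishes in $|\Lambda(M',f)|$. By proposition~\ref{prop:div} and corollary~\ref{coro:ample}, the new $D$ is the derivation of some $\gamma\in\Gamma'$. Then $\psi\alpha\gamma^{-1}\equiv\psi$ modulo $P''_{j+2}$, which completes the induction on~$j$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
We use induction on $|G|$, the trivial group being clear. Let $\alpha\in\bS$. Since $H$ is a smaller $(c,r)$-group, $\eta\alpha\gamma_1=\eta$ for some $\gamma_1\in\bT\cap\bS$. By proposition~\ref{prop:step}, $\rho\alpha\gamma_1\gamma_2=\rho$ for some $\gamma_2\in\bT\cap\bS$. This proves the first statement. If $\rho_1$ and $\rho_2$ have the same torsion, then $\rho_2\in\rho_1\bS\bT=\rho_1\bT$.
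\end{proof}

\section{Actions on orientable handlebodies}
\label{sec:orientable}

An automorphism $\phi$ of $G$ acts on $\cW(\rho)$ by $\kappa\mapsto\beta*\kappa$, where $\beta\in\bA$ is any element with $\phi\rho=\rho\beta$. The torsion is equivariant for this action. Combining theorem~\ref{thm:main} with the correspondence recalled in section~\ref{sec:definitions}, we obtain:

\begin{theorem}\label{thm:orientable}
Let $G$ and $n$ be as in theorem~\ref{thm:main}. The equivalence classes of $G$-actions on the orientable handlebody of genus $1+|G|(n-1)$ correspond bijectively to $\cW(\rho)\times\Hom(G,C_2)$, by torsion and orientation character. The weak equivalence classes correspond to the $\Aut(G)$-orbits in this set.
\end{theorem}

When the Sylow subgroups are elementary abelian, the torsion reduces to finitely many ordinary determinants. Let $V$ be a finite simple $G$-module, with endomorphism field $k_V$. Evaluation on a generating $n$-vector embeds $Z^1(G,V)$ in $V^n$. Call $V$ \emph{saturated} if $|Z^1(G,V)|=|V|^n$. In that case the evaluations on $\rho$ and on $\rho'=\rho\alpha$ differ by a $k_V$-linear automorphism of $V^n$, given by the Jacobian of $\alpha$. Let $d_V(\rho')\in k_V^\times$ be its determinant.

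\begin{corollary}\label{coro:elementary}
Suppose that $G$ is solvable, with elementary abelian Sylow subgroups and chief factors of rank at most $r$, and that $n\geq\max(\mu(G),6r+3)$. Then the $d_V$ give a bijection
\[
\cE_n(G)\longrightarrow\Bigl(\prod_{V\text{ saturated}}k_V^\times\Bigr)\Big/\bigl\{(\det\nolimits_V(\pm g))_V\mid g\in G\bigr\}\ .
\]
\end{corollary}

\begin{proof}
By lemma~\ref{lem:units}(1), it suffices to show that the $d_V$ identify the $(\bT\cap\bS)$-orbits with $\prod k_V^\times$. If $G$ is abelian, the saturated modules are the trivial modules $\Z/p$ for which $G$ has $p$-rank $n$. The claim holds since $\bT\cap\bS$ maps onto $\SL_n(\widehat{\Z})$.

Otherwise use the notation of section~\ref{sec:tame}. A Sylow $p$-subgroup centralizes $N$, so $N$ is a semisimple module. Since $K$ has no fixed vectors in $N$, the extension of $Q$ by $N$ splits. A simple module on which $N$ acts nontrivially has $H^1(G,V)=0$, and is not saturated. For the others, $Z^1(G,V)=Z^1(Q,V)\oplus\Hom_G(N,V)$, and $H^1(Q,V)=0$ if $V$ occurs in $N$. So the saturated modules of $G$ are those of $Q$, together with the constituents $V$ of $N$ for which $\Hom_G(N,V)\to\Hom_\Delta(M,V)$ is bijective.

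By induction we need only consider the vectors lying over a fixed vector of $Q$. Up to conjugation by $N$, they correspond to the epimorphisms $M\to N$, that is, to the families of injections $\Hom_G(N,V)\to\Hom_\Delta(M,V)\cong V^m$. The group $\EL_m(\Omega)$ of lemma~\ref{lem:linear} acts on the targets as $\prod\SL_{k_V}(V^m)$. Its orbits are classified by the determinants of those injections that are bijective. These take arbitrary values, and up to constant factors they are the $d_V$.
\end{proof}

For example, let $V$ be the simple $2$-dimensional module for the symmetric group $S_3$ over $\Z/q$, where $q\geq5$ is prime, and let $G=V^{2(n-1)}\rtimes S_3$. Then $\mu(G)=n$, and $V$ is the only saturated module. For $n\geq15$, the orientable handlebody of minimal genus has $(q-1)/2$ classes of orientation-preserving $G$-actions, and as many orientation-reversing ones.

\section{Actions on nonorientable handlebodies}
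\label{sec:nonorientable}

By \cite[proposition~6.1]{CM}, $G$ acts on the nonorientable handlebody of genus $1+|G|(n-1)$ exactly when $n\geq\mu(G)$ and $n>\operatorname{rk}H^1(G;\Z/2)$. In our range, the homomorphism $\omega$ then carries no further information.

\begin{theorem}\label{thm:nonorientable}
Let $G$ and $n$ be as in theorem~\ref{thm:main}, and suppose that $n>\operatorname{rk}H^1(G;\Z/2)$. Then torsion is a bijection from the equivalence classes of $G$-actions on the nonorientable handlebody of genus $1+|G|(n-1)$ to $\cW(\rho)$. Thus the equivalence classes, and the weak equivalence classes, correspond bijectively to those of orientation-preserving actions of the same genus.
\end{theorem}

\begin{proof}
Let $\omega,\omega'\in\Hom(F,C_2)$, neither factoring through $\rho$. By theorem~\ref{thm:main}, it suffices to find $\gamma\in\bT\cap\bS$ with $\rho\gamma=\rho$ and $\omega\gamma=\omega'$. We use induction on~$|G|$.

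If $G$ is a $2$-group, possibly trivial, then $d=\mu(G)$ is less than $n$. By (A), some basis of $F$ has $\rho(y_i)=1$ for all $i>d$. Each of $\omega$ and $\omega'$ is nontrivial on one of these $y_i$. As in \cite[theorem~6.3]{CM}, the moves $y_l\mapsto y_ly_i$ with $i>d$ and $l\neq i$ fix $\rho$, and a product of them carries $\omega$ to $\omega'$. The maps in lemma~\ref{lem:units}(1) fix $\rho$ and $\omega'$, and can be used to make the determinant~$1$.

Otherwise take $H$ and $\eta$ as in proposition~\ref{prop:step}, with $p$ odd if $G$ is nilpotent. Since $H\cap N$ lies in the Frattini subgroup of $H$, every homomorphism $H\to C_2$ factors through $G/N$. So neither $\omega$ nor $\omega'$ factors through $\eta$. By induction, some $\alpha\in\bT\cap\bS$ has $\eta\alpha=\eta$ and $\omega\alpha=\omega'$. The element $\gamma$ given by proposition~\ref{prop:step} acts trivially on $\Hom(F,C_2)$, so $\alpha\gamma$ is as required.
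\end{proof}

In the example of section~\ref{sec:orientable}, there are therefore $(q-1)/2$ classes of actions on the nonorientable handlebody of minimal genus.

\section{Actions of direct powers}
\label{sec:powers}

For large direct powers, the classification for abelian groups carries over without change.

\begin{theorem}\label{thm:powers}
Let $A$ be a $(c,r)$-group, let $G=A^\ell$, and let $n\geq\mu(G)$ satisfy $n\geq3(c+1)r+3+\log_2|A|$. Then the map $\cE_n(G)\to\cE_n(G^{\ab})$ is a bijection.
\end{theorem}

\begin{proof}
It is onto by Gasch\"utz's lemma. Let $\rho$ and $\rho'$ have equivalent images in $G^{\ab}$. We use induction on $|A|$, and the fact that over a semiperfect ring, two epimorphisms from a finitely generated free module onto the same module differ by an automorphism.

Suppose that $A$ is not nilpotent, and use the notation of section~\ref{sec:tame}. Then $Q$ is a power of a proper quotient of $A$ with the same abelianization, so we may assume that $\rho'\equiv\rho$ modulo $N$. Now $\rho'$ also factors through $\overline E$, and $\rho'\sigma'=\eta$ for some section $\sigma'$. By corollary~\ref{coro:sections}, we may assume that $\sigma'=\sigma$. It remains to compare two $H$-equivariant epimorphisms $P'\to N$.

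Each type occurs in at most one of the $\ell$ factors of $N^{\ab}$. So $N^{\ab}$ is generated over $\Omega'$ by at most $\log_2|A|<m$ elements, and we can choose the letters so that $\rho(z_m)=0$ in $N^{\ab}$. Since $z_m$ may be rescaled freely, (C) and corollary~\ref{coro:ample} allow us to assume that $\rho'\equiv\rho$ modulo $N_2$. Suppose that they agree modulo $N_{j+1}$, where $j<c$. Represent their difference by $D=\sum z_i^*\otimes w_i$, with no $w_i$ involving $z_m$, and let $a$ be the divergence of $D$. Then $D-z_m^*\otimes a\cdot z_m$ represents the same difference, and has divergence zero. By proposition~\ref{prop:div}, we can make $\rho'$ agree with $\rho$ modulo $N_{j+2}$, and eventually they are equal.

If $A$ is nilpotent, we may assume that $\rho$ and $\rho'$ agree in $G^{\ab}$. We treat each Sylow subgroup $N=B^\ell$ separately, using the ample group from the nilpotent case of proposition~\ref{prop:step}. Choose the letters so that each maps into a single factor of $(B^{\ab})^\ell$, and at most $\log_2|A|$ of them map nontrivially into any one factor. For each monomial $a$ of the divergence, there is a letter $z$ that does not occur in $a$ and does not map nontrivially into the same factor as the last letter of $a$. Then $\rho$ kills $a\cdot z$. Subtracting the terms $z^*\otimes a\cdot z$, we conclude as before.
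\end{proof}

Let $A$ be any nontrivial finite solvable group. For large $\ell$ we have $\mu(A^\ell)=\ell\,\mu(A^{\ab})$ \cite{W}. Theorem~\ref{thm:powers} therefore applies at the minimal genus, and the Nielsen classes of the abelianization are counted in \cite[theorem~4.1]{MW}. With theorems~\ref{thm:orientable} and~\ref{thm:nonorientable}, this gives the following, where $\varphi$ is the Euler function.

\begin{corollary}\label{coro:powers}
Write $A^{\ab}=C_{d_1}\oplus\cdots\oplus C_{d_s}$, where $d_{i+1}\mid d_i$ and $d_s>1$. Let $b$ be the number of even $d_i$, and put $\nu=\max(1,\varphi(d_s)/2)$. For all sufficiently large $\ell$, the actions of $A^\ell$ on handlebodies of minimal genus are as follows.
\begin{enumerate}
\item The orientation-preserving actions form $\nu$ equivalence classes.
\item The orientation-reversing actions form $(2^{b\ell}-1)\nu$ equivalence classes.
\item The actions on the nonorientable handlebody form $\nu$ equivalence classes if $d_s$ is odd. There are none if $d_s$ is even.
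\end{enumerate}
\end{corollary}

\end{document}
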